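\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\def \cO{\mathcal O}
\def \cF{\mathcal F}
\def \d{\delta}
\def \bZ{{\mathbb Z}}
\def \bQ{{\mathbb Q}}
\def \bF{{\mathbb F}}
\def \bA{{\mathbb A}}
\def \bG{{\mathbb G}}
\def \ra{\rightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{$p$-jets of $p$-isogenies via Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium determined, mod $p$, the $p$-jet spaces of the $p^{\nu}$-torsion of
$\bG_m$, of elliptic curves, and of one dimensional formal groups of finite
height. We give a short proof of his theorems. It rests on one observation:
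in odd characteristic $p$, a nilpotent Witt vector of length at least two is
killed by $p$ in the formal group exactly when it is killed by $p$ in the
Witt ring. The same argument applies to arbitrary $p$-divisible groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and an algebraic closure $k$ of $\bF_p$, and write
$R=W(k)=\widehat{\bZ_p^{ur}}$. In \cite{char} Buium associated with every
$R$-scheme $X$ of finite type a tower of $p$-adic formal schemes $J^n(X)$,
$n\geq 0$, called its {\it $p$-jet spaces}; see also \cite{book}. When $X$ is
finite and flat these spaces need be neither finite nor flat, and their
equations quickly become complicated. He showed in \cite{B} that,
nevertheless, for the kernels of certain $p$-isogenies the rings of functions
have a very simple form mod $p$. The purpose of this note is to prove these
results without expanding the equations.

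We keep the notation of \cite{B}, and quote that paper by the numbering of its
arXiv version. Thus $\cO^n(X)$ is the ring of functions on $J^n(X)$, and
$$\overline{\cO^n(X)}=\cO^n(X)\otimes_R k,\qquad
\widetilde{\cO^n(X)}=\mathrm{Im}\Big(\overline{\cO^n(X)}\ra
\varinjlim_m\overline{\cO^m(X)}\Big).$$
We put $U_m=1+p^mR$ for $m\geq 1$. As $p$ is odd the logarithm identifies
$U_m$ with $p^mR$; in particular $U_{m+1}=U_1^{p^m}$.

Consider first an elliptic curve $E/R$ whose reduction is ordinary, with
Serre-Tate parameter $q\in U_1$. Given $\theta\in\bQ_p/\bZ_p$ take the least
$\nu_0\geq 1$ with $p^{\nu_0}\theta=0$. For $\nu\geq\nu_0$ the element $\theta$
labels a connected component $E[p^{\nu}]_{\theta}$ of $E[p^{\nu}]$. The
statement below is \cite[Theorem 1.1]{B}; its complete form is our Theorem
\ref{ord}.

\begin{theorem}
\label{one}
Let $n\geq 1$ and $\nu\geq\nu_0$.

1) For $\theta\neq 0$ and $q\notin U_{\nu_0+1}$ the ring
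$\widetilde{\cO^n(E[p^{\nu}]_{\theta})}$ is zero.

2) In all other cases
$$\widetilde{\cO^n(E[p^{\nu}]_{\theta})}\simeq
\frac{k[x,x',\dots,x^{(n)}]}{(x^{p^{\nu}},(x')^{p^{\nu}},\dots,(x^{(n)})^{p^{\nu}})}.$$
\end{theorem}

Consider next a one dimensional formal group law $\cF$ over $R$ of finite
height. The following is \cite[Theorem 1.2]{B}; its complete form, which covers
iterates of more general series, is our Theorem \ref{iter}.

\begin{theorem}
\label{two}
For $n,\nu\geq 1$,
$$\widetilde{\cO^n(\cF[p^{\nu}])}\simeq
\frac{k[x,x',\dots,x^{(n)}]}{(x^{p^{\nu}},(x')^{p^{\nu}},\dots,(x^{(n)})^{p^{\nu}})}.$$
\end{theorem}

In both theorems the isomorphisms respect the transition maps in $n$ and in
$\nu$. We also determine the rings $\overline{\cO^n}$ for all $n,\nu\geq 1$.

\begin{remark}
An extension of these theorems to all $p$-divisible groups is asked for in
\cite[Remark 1.3]{B}. Theorem \ref{gen} provides one.
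\end{remark}

\begin{remark}
The description of $p$-jets by Witt vectors which we use is well known. It
comes from the work of Joyal \cite{J} and Borger \cite{Bo}; see
\cite{BPS} for a detailed account and for the comparison with the Greenberg
transform. The closest later work known to us is that of Bertapelle, Mazzari,
and Saha \cite{BMS}. Extending a result of Buium on $\bG_m$, they take a smooth
commutative formal group scheme $G$ and identify the kernel of $J^n(G)\ra G$
with a power of the additive group of Witt vectors, by means of the formal
logarithm. The second step of our Lemma \ref{key} is an elementary relative of
this linearization. We do not use their theorem: the rings above depend also on
the thickening in the direction of $x$, which the fiber over the origin does
not see. Kernels of the Witt vector Frobenius, which is what our jet spaces turn
out to be, are also basic objects in prismatic theory \cite{D,BL}.
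\end{remark}

Let us describe the method and the plan. The proof in \cite{B} finds the leading
terms of the equations of the jet spaces, by a series of inductions on the
order governed by three filtrations; for elliptic curves it also uses Kummer
theory to identify $E[p^{\nu}]$ as an extension. Here we look at the solutions
instead. They are Witt vectors $w$ over $k$-algebras (Section 2), and for
$F=[p]_{\cF}$ a few lines of computation give
$$F(w)=0\iff pw=0$$
(Section 3). Applying Frobenius lets one repeat this, so that in large enough
length $F^{\circ\nu}(w)=0$ becomes $p^{\nu}w=0$. The latter says that certain
components of $w$ have zero $p^{\nu}$-th power, and this is Theorem \ref{two}
(Section 4). The remaining cases (Sections 5 and 6) follow by translation, or
else from the absence of points mod $p^{\nu+1}$. Section 7, on arbitrary
$p$-divisible groups, is not needed for the rest. No result of \cite{B} is used.

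\section{Review of $p$-jets and Witt vectors}

Let $x$ be a $d$-tuple of variables; operations on tuples are performed entry by
entry, and $d=1$ in all applications before Section 7. The Frobenius $\phi$ of
$R$ extends to $R\{x\}=R[x,x',x'',\dots]$ by
$\phi(x^{(i)})=(x^{(i)})^p+px^{(i+1)}$, and one sets $\d f=(\phi(f)-f^p)/p$.
If $X\subset\bA^d$ is the closed subscheme defined by a tuple $f$ of
polynomials then, by the definition of $J^n(X)$,
$$\overline{\cO^n(X)}=k[x,x',\dots,x^{(n)}]/(f,\d f,\dots,\d^nf).$$

We write $W_n(B)$ for the ring of $p$-typical Witt vectors $(b_0,\dots,b_n)$ of
length $n+1$ over a ring $B$, and $[c]=(c,0,\dots,0)$. If $B$ is a $k$-algebra
then $W_n(B)$ is an algebra over $R=W(k)$, and $W_n(k)=R/p^{n+1}R$. Let $I$ be
the kernel of the homomorphism $W_n(B)\ra B$, $b\mapsto b_0$. For an
$\bF_p$-algebra $B$ we have the standard formulae (cf.\ \cite[Chapter 0, \S 1]{Il})
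\begin{align}
p\cdot(b_0,\dots,b_n)&=(0,b_0^p,\dots,b_{n-1}^p),\label{W1}\\
[c]\cdot(b_0,\dots,b_n)&=(cb_0,c^pb_1,\dots,c^{p^n}b_n),\label{W2}\\
I^2&\subset pI,\label{W3}
\end{align}
the last one being a consequence of the identity $V(a)V(b)=pV(ab)$ for the
Verschiebung. Since $p^nI=0$ the ideal $I$ is nilpotent, so $b$ is nilpotent if
and only if $b_0$ is. For $0\leq i\leq n$ the Frobenius of $B$ and truncation
give a ring homomorphism
$$\sigma_i:W_n(B)\ra W_{n-i}(B),\qquad
b\mapsto(b_0^{p^i},\dots,b_{n-i}^{p^i}),$$
and (\ref{W1}) shows that
\begin{equation}
\label{W4}
p^ib=0\iff\sigma_i(b)=0.
\end{equation}

The next lemma is the known description of jets mentioned in the Introduction
\cite{J,Bo,BPS}. We include its proof for the reader's convenience.

\begin{lemma}
\label{dict}
There are polynomials $P_i$ over $\bZ$ without constant term such that, with
$\xi_i=x^{(i)}+P_i(x,\dots,x^{(i-1)})$, the following holds for every
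$k$-algebra $B$. The map
$$\Hom_{k\text{\rm -alg}}(k[x,\dots,x^{(n)}],B)\ra W_n(B)^d,\qquad
\psi\mapsto w=(\psi(\xi_0),\dots,\psi(\xi_n))$$
is bijective, and for $X\subset\bA^d$ closed, $\psi$ factors through
$\overline{\cO^n(X)}$ if and only if $w\in X(W_n(B))$.
\end{lemma}

{\it Proof}.
For any $p$-torsion free ring $A$ with a Frobenius lift $\phi$ there is a unique
ring homomorphism $s=(s_0,s_1,\dots):A\ra W(A)$ such that
$$\phi^i(f)=s_0(f)^{p^i}+ps_1(f)^{p^{i-1}}+\dots+p^is_i(f)\qquad(f\in A,\ i\geq 0),$$
and it is natural in $(A,\phi)$; this is the Dieudonn\'e-Cartier lemma
\cite[Chapter 0, \S 1]{Il}. Take $A=\bZ\{y\}$, with $y$ one variable. By
induction on $i$, first $\phi^i(y)-p^iy^{(i)}$, and then $s_i(y)-y^{(i)}$, is a
polynomial in $y,\dots,y^{(i-1)}$ without constant term. Call the second one
$P_i$. By naturality $s_i(f)=\d^if+P_i(f,\dots,\d^{i-1}f)$ for every
$f\in R\{x\}$. Hence $\xi_i=s_i(x)$, and $s_0(f),\dots,s_n(f)$ generate the same
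ideal as $f,\dots,\d^nf$.

The change of variables from the $x^{(i)}$ to the $\xi_i$ is triangular, which
gives the bijection. The ring homomorphism
$$R[x]\ra W_n(B),\qquad f\mapsto(\psi(s_0f),\dots,\psi(s_nf))$$
sends $x$ to $w$. It is $R$-linear, because $R\stackrel{s}{\ra}W(R)\ra W(k)$ is
the identity mod $p$ and hence is the identity. So it is evaluation at $w$, and
$f(w)=0$ if and only if $\psi$ kills $f,\dots,\d^nf$.
\qed

\bigskip

For $n,\nu\geq 1$ and $r=\max\{n-\nu,0\}$ we abbreviate
$$S_{n,\nu}=\frac{k[x,x',\dots,x^{(n)}]}{(x^{p^{\nu}},\dots,(x^{(r)})^{p^{\nu}})},\qquad
T_{n,\nu}=\frac{k[x,x',\dots,x^{(n)}]}{(x^{p^{\nu}},\dots,(x^{(n)})^{p^{\nu}})}.$$

\begin{corollary}
\label{crit}
Let $X\subset\bA^d$ be a closed subscheme.

1) If $X(R/p^{m+1}R)=\emptyset$ for some $m\geq 0$ then
$\widetilde{\cO^n(X)}=0$ for all $n$.

2) Suppose that $X(W_n(B))=\{w\in W_n(B)^d\,;\,p^{\nu}w=0\}$ for all $n\geq\nu$
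and all $k$-algebras $B$. Then $\overline{\cO^n(X)}=S_{n,\nu}$ for $n\geq\nu$,
and $\widetilde{\cO^n(X)}=T_{n,\nu}$ for $n\geq 1$.
\end{corollary}

{\it Proof}.
1) By Lemma \ref{dict} the finitely generated $k$-algebra
$\overline{\cO^m(X)}$ has no $k$-point. So it is zero, and so is the direct
limit.

2) A quotient of $k[x,\dots,x^{(n)}]$ is determined by the homomorphisms which
factor through it. By Lemma \ref{dict} and (\ref{W4}), for $n\geq\nu$ the ideal
defining $\overline{\cO^n(X)}$ is therefore
$(\xi_0^{p^{\nu}},\dots,\xi_r^{p^{\nu}})$. As
$(\xi_0,\dots,\xi_r)=(x,\dots,x^{(r)})$ and the characteristic is $p$, this is
the ideal defining $S_{n,\nu}$. The direct limit is then
$k[x,x',\dots]/(x^{p^{\nu}},(x')^{p^{\nu}},\dots)$, in which the image of
$k[x,\dots,x^{(n)}]$ is $T_{n,\nu}$.
\qed

\section{A lemma on Witt vectors}

All the theorems will be deduced from the following computation.

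\begin{lemma}
\label{key}
Let $B$ be an $\bF_p$-algebra and $n\geq 1$. Let $w,u,g\in W_n(B)$, with $w$
nilpotent and $u$ invertible, and put $z=puw+gw^p$. Then for $0\leq i<n$,
$$p^iz=0\iff p^{i+1}w=0.$$
\end{lemma}

{\it Proof}.
By (\ref{W4}) the claim is that $\sigma_i(z)=0$ if and only if
$p\sigma_i(w)=0$. Replacing $w,u,g$ by their images under $\sigma_i$, and $n$ by
$n-i\geq 1$, we may assume $i=0$. Dividing by $u$ we may assume $u=1$. Write
$w=[t]+v$ with $t\in B$ nilpotent and $v\in I$.

{\it Step 1: each of the conditions $z=0$, $pw=0$ forces $t^p=0$.}
For the second one this is (\ref{W1}). Suppose $z=0$ and project to $W_1(B)$.
There $pv=v^2=0$, so $w^p=[t^p]$. If $(c_0,c_1)$ is the image of $-g$ then, by
(\ref{W1}) and (\ref{W2}), the equation $pw=-gw^p$ becomes
$$(0,t^p)=(c_0t^p,c_1t^{p^2}).$$
Thus $t^p(1-c_1t^{p^2-p})=0$, and the second factor is invertible.

{\it Step 2: if $t^p=0$ then $z$ is a unit times $pw$.}
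Indeed in this case $p[t]=[t]^p=0$ in $W_n(B)$. Hence $pw=pv$ and, by the
binomial formula, $w^p=v^p$. Since $p-1\geq 2$, (\ref{W3}) gives
$v^{p-1}=p\epsilon$ with $\epsilon\in I$. So $w^p=\epsilon\cdot pv=\epsilon\cdot pw$ and
$$z=(1+g\epsilon)\cdot pw,$$
where $g\epsilon$ is nilpotent.

The two steps together show that $z=0$ if and only if $pw=0$.
\qed

\begin{remark}
The lemma fails for $p=2$: take $w=-2$ in $W_2(\bF_2)=\bZ/8\bZ$ and $u=g=1$.
\end{remark}

\section{$p$-jets of $\cF[p^{\nu}]$}

Let $F\in R[[x]]$ satisfy $F\equiv px$ mod $x^2$, and assume that its reduction
$\overline{F}\in k[[x]]$ has finite $x$-adic valuation $D\geq p$. This holds for
the series considered in \cite[Theorem 8.3]{B}, where $\overline{F}$ is a
non-zero series in $x^p$. Denote by $F^{\circ\nu}$ the $\nu$-th iterate of $F$.
By Weierstrass preparation $F^{\circ\nu}$ is a unit times a monic polynomial
$Q_{\nu}\equiv x^{D^{\nu}}$ mod $p$, and
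$$X_{\nu}:=\Spec R[[x]]/(F^{\circ\nu})=\Spec R[x]/(Q_{\nu})\subset\bA^1.$$

\begin{theorem}
\label{iter}
For $\nu\geq 1$ one has the following equalities of quotients of the ring
$k[x,x',\dots,x^{(n)}]$:
\begin{align}
\widetilde{\cO^n(X_{\nu})}&=T_{n,\nu} && \text{for $n\geq 1$},\label{f1}\\
\overline{\cO^n(X_{\nu})}&=S_{n,\nu} && \text{for $n\geq\nu$},\label{f2}\\
\overline{\cO^n(X_{\nu})}&=k[x,x',\dots,x^{(n)}]/(x^{p^nD^{\nu-n}})
&& \text{for $1\leq n\leq\nu$}.\label{f3}
\end{align}
\end{theorem}

{\it Proof}.
Let $B$ be a $k$-algebra and $n\geq 1$. Since $p$ is nilpotent in $W_n(B)$, so is
every root of $Q_{\nu}$. Hence $X_{\nu}(W_n(B))$ is the set of nilpotent
$w\in W_n(B)$ with $F^{\circ\nu}(w)=0$.

The coefficients of $F$ in degrees less than $p$ are divisible by $p$, so
$$F(x)=p\,u(x)\,x+g(x)\,x^p,\qquad u,g\in R[[x]],\quad u(0)=1.$$
By Lemma \ref{key}, for every nilpotent $w$ and $0\leq i<n$ we have
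$p^iF(w)=0$ if and only if $p^{i+1}w=0$. Put $m=\min\{n,\nu\}$ and apply this in
turn to the nilpotent elements $F^{\circ(\nu-1-i)}(w)$, $i=0,\dots,m-1$:
\begin{equation}
\label{chain}
F^{\circ\nu}(w)=0\iff pF^{\circ(\nu-1)}(w)=0\iff\dots\iff
p^mF^{\circ(\nu-m)}(w)=0.
\end{equation}

For $n\geq\nu$ the last condition is $p^{\nu}w=0$, which by itself implies that
$w$ is nilpotent. So Corollary \ref{crit} gives (\ref{f1}) and (\ref{f2}).

For $n\leq\nu$ the last condition is
$\overline{F}^{\circ(\nu-n)}(w_0)^{p^n}=0$, by (\ref{W4}). As
$\overline{F}^{\circ j}$ is a unit times $x^{D^j}$, this means
$w_0^{p^nD^{\nu-n}}=0$, which again implies that $w$ is nilpotent. Since
$\xi_0=x$, Lemma \ref{dict} gives (\ref{f3}).
\qed

\bigskip

If $\cF$ is a formal group law of finite height $h$ then $F=[p]_{\cF}$ satisfies
our assumptions with $D=p^h$ \cite[Chapter IV]{sil}, and $X_{\nu}=\cF[p^{\nu}]$.
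This proves Theorem \ref{two}. The maps induced by varying $n$, and by the
inclusions $X_{\nu}\subset X_{\nu+1}$, send each $x^{(i)}$ to itself, so the
compatibility with $n$ and $\nu$ is automatic. Note also that if $D=p$ then
$\overline{\cO^n(X_{\nu})}=S_{n,\nu}$ for all $n\geq 1$.

\begin{remark}
In \cite[Theorem 8.3]{B} the exponent in (\ref{f3}) appears as $p^{\mu}$, with
an unspecified $\mu\geq\nu$. For a formal group law we obtain
$\mu=n+h(\nu-n)$. When $D$ is not a power of $p$ that exponent has to be
replaced by the one in (\ref{f3}): for instance $F=px+x^{2p}$, $n=1$, $\nu=2$
gives $k[x,x']/(x^{2p^2})$.
\end{remark}

\section{$p$-jets of $\mu_{p^{\nu}}$}

For $a\in U_1$ let $\mu^a_{p^{\nu}}=\Spec R[y]/(y^{p^{\nu}}-a)$. We recover
\cite[Theorem 5.6]{B}:

\begin{theorem}
Let $n,\nu\geq 1$.

1) For $a\notin U_{\nu+1}$ the ring $\widetilde{\cO^n(\mu^a_{p^{\nu}})}$ is zero.

2) For $a\in U_{\nu+1}$ we have
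$\widetilde{\cO^n(\mu^a_{p^{\nu}})}\simeq T_{n,\nu}$ and
$\overline{\cO^n(\mu^a_{p^{\nu}})}\simeq S_{n,\nu}$.
\end{theorem}

{\it Proof}.
A solution of $y^{p^{\nu}}=a$ in $R/p^{\nu+1}R$ is congruent to $1$ mod $p$, so
its $p^{\nu}$-th power is $1$. Hence there is no solution in case 1), and
Corollary \ref{crit} applies. In case 2) write $a=b^{p^{\nu}}$ with $b\in U_1$.
The substitution $y=b(1+x)$ identifies $\mu^a_{p^{\nu}}$ with the scheme
$X_{\nu}$ attached to $F=(1+x)^p-1$, for which $D=p$.
\qed

\section{$p$-jets of $E[p^{\nu}]$ for elliptic curves}

Let $E/R$ be an elliptic curve with reduction $\overline{E}$ and formal group law
$\cF$. The connected components of the finite $R$-scheme $E[p^{\nu}]$
correspond to the points of $\overline{E}(k)[p^{\nu}]$, and the identity
component is $\cF[p^{\nu}]$.

Assume $\overline{E}$ is ordinary. The Serre-Tate parameter is defined as
follows; cf.\ \cite[\S 2]{Katz}. Choose an isomorphism of $\cF$ with the formal
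multiplicative group, and generators $\alpha_{\nu}$ of the groups
$\overline{E}(k)[p^{\nu}]\simeq\bZ/p^{\nu}\bZ$ with
$p\alpha_{\nu+1}=\alpha_{\nu}$. The first choice gives an exact sequence
$$0\ra U_1\stackrel{\iota}{\ra}E(R)\ra\overline{E}(k)\ra 0,$$
in which $\iota(U_m)$ is the kernel of the surjection $E(R)\ra E(R/p^mR)$.
Then $q\in U_1$ is determined by $\iota(q)=\lim p^{\nu}A_{\nu}$, where
$A_{\nu}\in E(R)$ is any lift of $\alpha_{\nu}$. For $\theta=j/p^{\nu_0}$, the
component $E[p^{\nu}]_{\theta}$ is the one through $j\alpha_{\nu_0}$. The
following is \cite[Theorem 7.4]{B}, and contains Theorem \ref{one}.

\begin{theorem}
\label{ord}
Let $\theta\in\bQ_p/\bZ_p$, let $\nu_0\geq 1$ be least with
$p^{\nu_0}\theta=0$, and let $\nu\geq\nu_0$, $n\geq 1$.

1) For $\theta\neq 0$ and $q\notin U_{\nu_0+1}$ the ring
$\widetilde{\cO^n(E[p^{\nu}]_{\theta})}$ is zero.

2) In all other cases there are isomorphisms, compatible with varying $n$ and
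$\nu$,
$$\widetilde{\cO^n(E[p^{\nu}]_{\theta})}\simeq T_{n,\nu},\qquad
\overline{\cO^n(E[p^{\nu}]_{\theta})}\simeq S_{n,\nu}.$$
\end{theorem}

{\it Proof}.
For $\theta=0$ this is Theorem \ref{iter} with $D=p$. So let
$\theta=j/p^{\nu_0}$ with $j$ prime to $p$. For $m\geq\nu_0$ the points
$p^{m-\nu_0}A_m$ and $A_{\nu_0}$ both lift $\alpha_{\nu_0}$, so
$p^mA_m-p^{\nu_0}A_{\nu_0}\in\iota(U_{\nu_0+1})$. In the limit we get
$\iota(q)-p^{\nu_0}A_{\nu_0}\in\iota(U_{\nu_0+1})=p^{\nu_0}\iota(U_1)$. Hence
$\alpha_{\nu_0}$ has a lift $A\in E(R)$ with
$$p^{\nu_0}A=\iota(q).$$

Suppose $q\in U_{\nu_0+1}$, say $q=b^{p^{\nu_0}}$ with $b\in U_1$. The point
$j(A-\iota(b))$ lifts $j\alpha_{\nu_0}$ and is killed by $p^{\nu_0}$.
Translation by it identifies $E[p^{\nu}]_0$ with $E[p^{\nu}]_{\theta}$, for all
$\nu\geq\nu_0$ at once. This proves 2).

Suppose $q\notin U_{\nu_0+1}$. Every point of $E(R/p^{\nu+1}R)$ above
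$j\alpha_{\nu_0}$ is the image of $jA+\iota(c)$ for some $c\in U_1$, and
$$p^{\nu}(jA+\iota(c))=\iota\big(q^{jp^{\nu-\nu_0}}c^{p^{\nu}}\big).$$
Here $c^{p^{\nu}}$ lies in $U_{\nu+1}$ and $q^{jp^{\nu-\nu_0}}$ does not. So
$E[p^{\nu}]_{\theta}$ has no point in $R/p^{\nu+1}R$, and 1) follows from
Corollary \ref{crit}.
\qed

\begin{remark}
If $\overline{E}$ is supersingular then $E[p^{\nu}]=\cF[p^{\nu}]$. So its jet
rings are given by Theorem \ref{iter} with $D=p^2$. This is
\cite[Theorem 9.1]{B}, with $\mu=2\nu-n$.
\end{remark}

\section{$p$-jets of arbitrary $p$-divisible groups}

Let $G$ be a $p$-divisible group over $R$ of dimension $d$. From now on $x$ is a
$d$-tuple, also in the definition of $S_{n,\nu}$ and $T_{n,\nu}$. By
\cite[\S 2.2]{Tate} the identity component of $G[p^{\nu}]$ is
$H=\Spec R[[x]]/(F^{\circ\nu})$, where the $d$-tuple $F$ is the multiplication
by $p$ in a commutative formal group law of dimension $d$.

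\begin{theorem}
\label{gen}
Let $\nu\geq 1$ and let $X$ be a connected component of $G[p^{\nu}]$.

1) If $X(R)=\emptyset$ then $\widetilde{\cO^n(X)}=0$ for all $n$.

2) If $X(R)\neq\emptyset$ then $\widetilde{\cO^n(X)}\simeq T_{n,\nu}$ for
$n\geq 1$, and $\overline{\cO^n(X)}\simeq S_{n,\nu}$ for $n\geq\nu$.
\end{theorem}

{\it Proof}.
We first check that Lemma \ref{key} remains true when $w$ is a column of $d$
nilpotent Witt vectors $[t_l]+v_l$, and $u,g$ are $d\times d$ matrices with $u$
invertible. The reduction to $i=0$, $u=1$ is unchanged. In Step 1 let
$\mathfrak a\subset B$ be the nilpotent ideal $(t_1^p,\dots,t_d^p)$. If $z=0$
then each $(0,t_l^p)\in W_1(B)$ is a sum of vectors
$(c_0t_m^p,c_1t_m^{p^2})\in\mathfrak a\times\mathfrak a^p$. The set
$\mathfrak a\times\mathfrak a^p$ is closed under Witt addition, because the carry
polynomial $(Y^p+Z^p-(Y+Z)^p)/p$ is homogeneous of degree $p$. So
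$\mathfrak a\subset\mathfrak a^p$, whence $\mathfrak a=0$. Step 2, applied to
each entry, gives $z=(1+g\epsilon)\cdot pw$ with $\epsilon$ a diagonal matrix
over $I$, and $1+g\epsilon$ is invertible.

Now $F\equiv px$ modulo terms of degree at least $2$, and the entries of
$\overline{F}$ are series in $x_1^p,\dots,x_d^p$, since multiplication by $p$
factors through Frobenius in characteristic $p$. Hence $F=p\,u(x)x+g(x)x^p$ for
matrices $u,g$ over $R[[x]]$ with $u(0)=1$. The ring $\cO(H)$ is local and
finite over $R$, so the $x_l$ are nilpotent in it mod $p$ and, by Nakayama's
lemma, generate it over $R$. Thus $H$ is closed in $\bA^d$, and $H(W_n(B))$
consists of the columns $w$ of nilpotents with $F^{\circ\nu}(w)=0$. The chain
(\ref{chain}) holds as before and gives
\begin{equation}
\label{H}
H(W_n(B))=\{w\in W_n(B)^d\,;\,p^{\nu}w=0\}\qquad(n\geq\nu).
\end{equation}
Translation by a point of $X(R)$ identifies $H$ with $X$, so 2) follows from
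Corollary \ref{crit}.

For 1) it suffices, by the same corollary, to show that if $X$ has a point in
every $W_m(k)=R/p^{m+1}R$ then it has a point in $R$. Any two points of
$X(W_{m+\nu}(k))$ differ by a point of $H(W_{m+\nu}(k))$, and by (\ref{H}) the
latter becomes zero in $H(W_m(k))$. So the image of $X(W_{m+\nu}(k))$ in
$X(W_m(k))$ is a single point. These points are compatible as $m$ varies, and
they define a point of $X(R)$.
\qed

\end{document}
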